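\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\bth}{\bar{\theta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
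\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{argmin}
\allowdisplaybreaks

\title[Benign overfitting with correlated noise]{A Necessary and Sufficient Condition for\\ Benign Overfitting with Correlated Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the minimum-norm interpolator in linear regression with endogenous covariates, with its error projected on the instruments. Tsuda and Imaizumi gave sufficient conditions for this error to vanish and left necessity open. We determine the error, up to constants that depend only on the confidence level, in every over-parameterized Gaussian model. Nothing is assumed about the covariance matrices, the parameter or the correlation. This gives a necessary and sufficient condition for consistency. The rate remains valid for non-Gaussian covariates and nonlinearly dependent noise, under moment and non-degeneracy conditions, once a single spectral quantity is large. We then also obtain the exact leading constant, unless a few directions dominate the error. The proof joins a population ridge estimator to the interpolator by a path along which all relevant second moments grow by one common factor.
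\end{abstract}

\maketitle

\section{Introduction}

We observe $n$ independent samples from the linear model
\[
 Y_i=\ip{X_i}{\theta_0}+\xi_i,\qquad \E[X_i\xi_i]=\omega,\qquad i=1,\dots,n,
\]
in dimension $p>n$, with no sparsity in $\theta_0$. When $\omega\ne0$ the covariates are \emph{endogenous}. An \emph{instrumental variable} splits their covariance as $\Sigma=\Xi_z+\Sigma_u$, where $\Xi_z$ is the part that the instrument explains. We ask when the \emph{ridgeless estimator} $\hth$, the interpolator of least Euclidean norm, satisfies $\|\hth-\theta_0\|_{\Xi_z}\to0$.

The question is due to Tsuda and Imaizumi \cite{TI}. For Gaussian data they proved an upper bound by the comparison method of \cite{KZSS}. It yields consistency if $\Sigma_u$ has rank $o(n)$, $\Xi_z$ has effective rank much larger than $n$, the two matrices are nearly orthogonal, and $\theta_0$ and $\Sigma_u^+\omega$ are not too large. They point out that no necessary condition is known, and they name Gaussianity as a limitation.

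More is known for independent noise and the unprojected error. Upper and lower bounds in terms of effective ranks were found in \cite{BLLT,TB}. Lecu\'e and Shang \cite{LS} matched the upper bound by a lower bound in expectation for each fixed signal. Cheng and Montanari \cite{CM} and Misiakiewicz and Saeed \cite{MS} proved dimension-free approximations with small relative error, under further conditions on the spectrum. Recent work gives sufficient conditions for other norms \cite{ALSS,BS}.

When the test covariance differs from $\Sigma$, Tang et al.\ \cite{TWFJ} give upper bounds for spectra whose tail has large effective rank. When $p\asymp n$, limits with vanishing additive error are available \cite{HMRT,HX}, also under distribution shift \cite{PDT} and confounding \cite{VRLG}. The formula that governs our results is the one these works suggest, and we do not claim it as new. Our contribution is to prove it multiplicatively, for every spectrum and test matrix and for dependent noise, and to correct it in the one regime where it fails.

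We prove two results. (i) In every Gaussian model with $p>n$, the projected error lies between two constant multiples of an explicit number (Theorem \ref{thm:gauss}). Consistency holds if and only if that number tends to zero. (ii) Gaussianity can be replaced by moment conditions if one spectral quantity $\nu$ is large. In that case we also identify the leading constant (Theorem \ref{thm:general}). No growth rate of $\nu$ relative to $n$ is required.

These results change the picture in \cite{TI}. In their orthogonal case, no condition on $\omega$ is needed. In their non-orthogonal case, one exact condition replaces three sufficient ones. Neither a small rank of $\Sigma_u$ nor a large effective rank of $\Xi_z$ is necessary.

Our method is an interpolation that exchanges population loss for samples, one sample at a time. This idea comes from \cite{CM}. We run it with exact constraints and no ridge penalty. The new point is that all second moments along the path grow by the same factor, which a trace identity then determines. For this reason we need no bound on the smallest singular value of the design and no independence of the noise.

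\subsection{Notation}
We write $|\cdot|$ for the Euclidean and Frobenius norms, $\|\cdot\|_\op$ for the operator norm, $\|x\|_A^2=x^\top Ax$, and $\|U\|_q=(\E|U|^q)^{1/q}$. The pseudo-inverse of $A$ is $A^+$, and $R(A)=(\tr A)^2/\tr(A^2)$ is its effective rank. Unless stated otherwise, $c$, $C$ and the constants in $\lesssim$, $\asymp$, $O(\cdot)$ depend only on the constant $L$ of Section \ref{sec:general}, and are absolute for Gaussian data. Limits are taken along arbitrary sequences of models. We write $U\lesssim_PV$ if $\lim_{x\to\infty}\limsup\Pr(U>xV)=0$, and $U\asymp_PV$ if also $V\lesssim_PU$.

\subsection{Paper Organization}
Section \ref{sec:prelim} fixes the model. Sections \ref{sec:gauss} and \ref{sec:general} state the Gaussian and non-Gaussian results. Section \ref{sec:outline} explains the argument, and Section \ref{sec:disc} its limits. Complete proofs are in the appendix.

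\section{Preliminary}\label{sec:prelim}

\subsection{Setting}
As in \cite{TI}, let $(X_i,Z_i,Y_i)$ be i.i.d.\ copies of a centered, square-integrable triple with
\[
 Y=\ip X{\theta_0}+\xi,\qquad X=\Pi_0Z+u\in\R^p,\qquad \E[u\mid Z]=0,\quad \E[\xi\mid Z]=0 .
\]
Put $\sigma^2=\E\xi^2$, $\omega=\E[X\xi]$, $\Xi_z=\Pi_0\E[ZZ^\top]\Pi_0^\top$, $\Sigma_u=\E[uu^\top]$ and $\Sigma=\E[XX^\top]=\Xi_z+\Sigma_u$. After restricting to the range of $\Sigma$, we may take $\Sigma$ to be invertible. We assume $1\le n<p<\infty$. The best linear predictor of $Y$ and its residual are given by
\[
 \theta_*=\theta_0+\Sigma^{-1}\omega,\qquad \varepsilon=Y-\ip X{\theta_*},\qquad \tau^2=\E\varepsilon^2=\sigma^2-\|\omega\|_{\Sigma^{-1}}^2 .
\]
With $W=\Sigma^{-1/2}X$ we have $\E[WW^\top]=I$ and $\E[W\varepsilon]=0$.

\subsection{Estimator and Measure for Estimation Error}
Let $\bX$ have rows $X_i^\top$ and let $\mathbf Y=(Y_i)_{i\le n}$. The ridgeless estimator is $\hth=\bX^+\mathbf Y$. Its \emph{projected residual mean squared error} (projected RMSE) is $\|\hth-\theta_0\|_{\Xi_z}^2$.

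\subsection{Effective Parameters}
\begin{definition}
Define $\kappa>0$ and $\nu\in(0,n)$ by
\[
 \tr\big(\Sigma(\Sigma+\kappa)^{-1}\big)=n,\qquad
 \nu=\kappa\tr\big(\Sigma(\Sigma+\kappa)^{-2}\big)=n-\tr\big(\Sigma^2(\Sigma+\kappa)^{-2}\big).
\]
Let $\bth=(\Sigma+\kappa)^{-1}\Sigma\theta_*$, which minimizes $\E(Y-\ip X\theta)^2+\kappa|\theta|^2$. Put
\[
 \bar\sigma^2=\E(Y-\ip X\bth)^2=\tau^2+\kappa^2\|(\Sigma+\kappa)^{-1}\theta_*\|_\Sigma^2,\qquad
 K=\Xi_z^{1/2}\Sigma(\Sigma+\kappa)^{-2}\Xi_z^{1/2}.
\]
The effective bias, variance and risk are
\[
 \cB=\|\bth-\theta_0\|_{\Xi_z}^2=\|(\Sigma+\kappa)^{-1}(\omega-\kappa\theta_0)\|_{\Xi_z}^2,\qquad
 \cV=\frac{\bar\sigma^2\tr K}{\nu},\qquad \cR=\cB+\cV .
\]
\end{definition}
The number $\nu$ measures the distance from the interpolation threshold. For $\Sigma=I$ it equals $n(p-n)/p$.

\section{Error Analysis: Gaussian Case}\label{sec:gauss}

\begin{assumption}[Gaussianity]\label{as:gauss}
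The vector $(X,\xi)$ is jointly Gaussian.
\end{assumption}
This is the model analyzed in \cite{TI}, and it is the only assumption of our first theorem.

\subsection{Result 1: Two-Sided Bound on Projected RMSE}
One degenerate regime needs its own formula. Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $\Sigma$. If $\nu<1/2$, then $\lambda_n>\kappa>\lambda_{n+1}$ and $\nu^2\asymp\sum_{j\le n}\lambda_j^{-1}\sum_{j>n}\lambda_j$ (Appendix \ref{app:gap}). So a small $\nu$ means a large spectral gap exactly at index $n$. In that case let $P$ project on the top $n$ eigenvectors, and put $\theta_+=P\theta_*$, $\theta_-=\theta_*-\theta_+$ and
\begin{align*}
 \cR_{\rm gap}={}&\|\theta_+-\theta_0\|_{\Xi_z}^2+\big(\tau^2+\|\theta_-\|_\Sigma^2\big)\tr(\Xi_z\Sigma^{-1}P)+\|\theta_+\|_{\Sigma^{-1}}^2\tr\big(\Xi_z\Sigma(I-P)\big)\\
 &+2\,\theta_+^\top\Sigma^{-1}\Xi_z\Sigma\,\theta_-+\nu^2\bar\sigma^2\tr K .
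\end{align*}
Set $\cR^*=\cR$ if $\nu\ge1/2$, and $\cR^*=\cR_{\rm gap}$ otherwise.

\begin{theorem}[Two-sided bound]\label{thm:gauss}
For every $\delta\in(0,1)$ there is a constant $C_\delta$, depending only on $\delta$, such that every model satisfying Assumption \ref{as:gauss} obeys
\[
 \Pr\Big(C_\delta^{-1}\cR^*\le\|\hth-\theta_0\|_{\Xi_z}^2\le C_\delta\,\cR^*\Big)\ge1-\delta .
\]
\end{theorem}
The proof never uses $\Xi_z\preceq\Sigma$. So this theorem, like Theorem \ref{thm:general} below, holds with any positive semidefinite matrix in place of $\Xi_z$. In particular it covers covariate shift and the Euclidean estimation error.

\subsection{Result 2: Necessary and Sufficient Condition for Consistency}
Since the lower bound holds with high probability, Theorem \ref{thm:gauss} immediately answers the question in \cite[Remark 4]{TI}.

\begin{corollary}[Exact benign condition]\label{cor:iff}
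Under Assumption \ref{as:gauss}, $\|\hth-\theta_0\|_{\Xi_z}^2\to0$ in probability if and only if $\cR^*\to0$. For $\nu\ge1/2$ this means
\[
 \|(\Sigma+\kappa)^{-1}(\omega-\kappa\theta_0)\|_{\Xi_z}\to0
 \quad\text{and}\quad
 \frac{\bar\sigma^2}{\nu}\tr\big(\Xi_z\Sigma(\Sigma+\kappa)^{-2}\big)\to0 .
\]
\end{corollary}

We now specialize to the range of parameters treated in \cite{TI}.

\begin{proposition}\label{prop:TI}
Suppose $\rank(\Sigma_u)\le n/2$ and $R(\Xi_z)\ge4n$. Then $\kappa\asymp\tr(\Xi_z)/n$ and $\nu\ge n/18$, and the following hold.
\begin{enumerate}
\item[(i)] If $\Sigma_u\Xi_z=0$, then
\[
 \cR\lesssim\frac{|\theta_0|^2\tr\Xi_z}{n}+\min\{\sigma^2,\bar\sigma^2\}\frac{n}{R(\Xi_z)} .
\]
\item[(ii)] Suppose that $\sigma$ is bounded and that the basic condition of \cite{TI} holds:
\begin{equation}\label{eq:basic}
 \frac{\rank(\Sigma_u)}n\to0,\qquad\frac n{R(\Xi_z)}\to0,\qquad\frac{|\theta_0|^2\tr\Xi_z}n\to0 .
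\end{equation}
Then $\cR\to0$ if and only if $\|(\Sigma+\kappa)^{-1}\omega\|_{\Xi_z}\to0$. This norm is zero when $\Sigma_u\Xi_z=0$, and in general
\begin{equation}\label{eq:endo}
 \|(\Sigma+\kappa)^{-1}\omega\|_{\Xi_z}^2\le\|\Sigma_u^+\omega\|_{\Xi_z}^2+\kappa|\Sigma_u^+\omega|^2 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{remark}[Comparison with the earlier conditions]
Let $\Sigma_u\Xi_z=0$ and $x=(|\theta_0|+|\Sigma_u^+\omega|)\sqrt{\tr(\Xi_z)/n}$. Theorem 1 of \cite{TI}, in the form proved in their appendix, gives a bound of order at least
\[
 x^2+\tau x+\tau^2\Big(\sqrt{\rank(\Sigma_u)/n}+n/R(\Xi_z)\Big).
\]
Since $\bar\sigma^2\le\tau^2+\kappa|\theta_*|^2\lesssim\tau^2+x^2$, part (i) removes both square-root terms. It also shows that \eqref{eq:basic} alone gives consistency, so the condition on $\omega$ in \cite[Theorem 2]{TI} can be dropped. In the non-orthogonal case, the first and third conditions of \cite[Theorem 5]{TI} make the right side of \eqref{eq:endo} vanish. Their second condition is not needed.
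\end{remark}

\subsubsection{Examples}
In both examples $\Sigma=I$ and $\sigma=1$, and $\mathbf e_j$ are the coordinate vectors.

\begin{example}[Few instruments]\label{ex:few}
Let $p=n+m$, let $\Xi_z$ project on the first $k$ coordinates, $1\le k<p$, and take $\theta_0=\mathbf e_1$, $\omega=\mathbf e_p/2$. Then $\kappa=m/n$, $\nu=nm/p$ and
\[
 \cR\asymp\frac{m^2}{p^2}+\frac{kn}{pm}.
\]
So $\hth$ is consistent exactly when $k\ll m\ll n$. In this window $\rank(\Sigma_u)>n$ and $R(\Xi_z)\ll n$, and the unprojected error diverges like $n/m$. The window lies entirely in the regime $\nu=o(n)$.
\end{example}

\begin{example}[Endogeneity can help]
Let $p=2n$, $\Xi_z=\mathbf e_1\mathbf e_1^\top/2$, $\theta_0=\mathbf e_1/2$ and $\omega=w\mathbf e_1$ with $w^2\le1/2$. Then $\kappa=1$ and $\cR\asymp(w-\frac12)^2+1/n$. The estimator is consistent for $w=1/2$ and inconsistent for $w=0$.
\end{example}

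\section{Error Analysis: Non-Gaussian Case}\label{sec:general}

Under Assumption \ref{as:gauss}, the residual $\varepsilon$ is independent of $X$. We now give up both this independence and the Gaussian law of $X$. Fix $L\ge1$.

\begin{assumption}[Moments]\label{as:mom}
$\|W^\top AW-\tr A\|_4\le L|A|$ for every symmetric matrix $A$, and $\|\varepsilon\|_4\le L\tau$.
\end{assumption}
\begin{assumption}[Non-degeneracy]\label{as:nd}
$\Var(\ip\alpha We)\ge L^{-1}|\alpha|^2\E e^2$ for every $\alpha\in\R^p$ and every residual $e=Y-\ip X\theta$, $\theta\in\R^p$.
\end{assumption}

The noise may be heteroskedastic, or even a nonlinear function of $X$. The condition on $W$ holds if $X$ is a linear image of independent standardized variables with bounded eighth moments \cite[Lemma B.26]{BaiS}. It also holds for every log-concave $X$, by Letwin's variance bound for quadratic forms \cite{Let} and the equivalence of moments of polynomials \cite{CW}. For Gaussian or log-concave $X$, Assumption \ref{as:nd} follows from Assumption \ref{as:mom} (Lemma \ref{lem:nd}).

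\begin{theorem}[General covariates and dependent noise]\label{thm:general}
Let Assumption \ref{as:mom} hold.
\begin{enumerate}
\item[(i)] For every $x>0$, $\ \Pr\big(\|\hth-\bth\|_{\Xi_z}^2>x\cV\big)\le C(x^{-1}+\nu^{-1/2})$.
\item[(ii)] Let Assumption \ref{as:nd} hold as well. For every $\delta\in(0,1)$ there is $C'=C'(L,\delta)$ such that, if $\nu\ge C'$, then $\cR/C'\le\|\hth-\theta_0\|_{\Xi_z}^2\le C'\cR$ with probability at least $1-\delta$.
\item[(iii)] If $\cR>0$, $\nu\to\infty$ and $\bar\sigma^2\|K\|_\op/\nu=o(\cR)$, then $\|\hth-\theta_0\|_{\Xi_z}^2/\cR\to1$ in probability.
\end{enumerate}
\end{theorem}

The last condition in (iii) says that no single direction of the variance carries a fixed share of the risk. It holds, for instance, if $\tr K/\|K\|_\op\to\infty$.

\begin{corollary}\label{cor:general}
Let Assumption \ref{as:mom} hold and $\nu\to\infty$. Suppose that either Assumption \ref{as:nd} holds or $\E Y^2=o(\nu)$. Then $\|\hth-\theta_0\|_{\Xi_z}^2\to0$ in probability if and only if $\cR\to0$.
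\end{corollary}

\begin{remark}[The role of $\nu$]\label{rem:nu}
Take Gaussian data with $\Sigma=\Xi_z=I$ and $\theta_0=\omega=0$. The error is then $\tau^2\chi_n^2/\chi_{p-n+1}^2$, with independent chi-squared variables. It is asymptotic to a deterministic number exactly when $\nu\to\infty$. So this condition in (iii) cannot be weakened.
\end{remark}

\section{Proof Outline}\label{sec:outline}

\subsection{Approach with an Interpolation Path}
Rescale so that $n\kappa=1$. For $0\le\ell\le n$ and $\mu\ge0$, let
\begin{equation}\label{eq:path}
 \vartheta_\ell(\mu)=\argmin\big\{|\theta|^2+\mu\|\theta-\theta_*\|_\Sigma^2:\ \ip{X_i}\theta=Y_i\text{ for all }i>\ell\big\}.
\end{equation}
Then $\vartheta_n(n)=\bth$ and $\vartheta_0(0)=\hth$. We follow $\vartheta_\ell(\ell)$ as $\ell$ decreases. Each step adds one constraint and removes one unit of population loss. The two changes cancel in mean to first order, because $\E[W\varepsilon]=0$.

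\subsection{Step (i): A Common Growth Factor}
The size of an increment is governed by certain second moments, which we call energies. Lemma \ref{lem:step} shows that each step multiplies every energy by the same factor, up to summable errors. Two of the energies are tied by a trace identity, and this determines the factor (Lemma \ref{lem:path}). The increment at step $\ell$ then has squared size about $h_\ell^2\bar\sigma^2\tr K$, where
\begin{equation}\label{eq:h}
 h_\ell=\frac1{\nu+\ell-\nu\ell/n},\qquad \frac1{\ell+\nu}\le h_\ell\le\frac2{\ell+\nu},\qquad\sum_{\ell=1}^nh_\ell h_{\ell-1}=\frac1\nu .
\end{equation}
The sum telescopes, since $h_{\ell-1}-h_\ell=(1-\nu/n)h_\ell h_{\ell-1}$. This explains the formula for $\cV$.

\subsection{Step (ii): Lower Bounds and Small $\nu$}
It suffices to study one linear functional of $\hth$ at a time. For large $\nu$, anti-concentration comes from the last $\nu$ increments. For bounded $\nu$, we stop the path a bounded number of steps before its end and finish with Gaussian small-ball estimates. For $\nu\to0$, we expand around the square system formed by the top $n$ coordinates.

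\section{Discussion and Conclusion}\label{sec:disc}

For Gaussian data, the projected RMSE of the ridgeless estimator is now determined up to constants in all over-parameterized models. Outside the gap regime, endogeneity acts only through the vector $\omega-\kappa\theta_0$ and the noise level $\bar\sigma$.

Three limits should be stated. First, we have not optimized the dependence on $\delta$. In their narrower settings, \cite{TI,LS,CM,MS} give better confidence bounds, and \cite{CM,MS} give explicit approximation rates. A logarithmic dependence on $1/\delta$ is impossible in Theorem \ref{thm:gauss}, as Remark \ref{rem:nu} with $p=n+1$ shows. Second, the non-Gaussian results need a large $\nu$, and Assumption \ref{as:mom} does not cover the kernel features of \cite{MS}. Third, we treat only the Euclidean minimum-norm interpolator.

\appendix

\section{Organization of Appendix}
Appendix \ref{app:path} analyzes the path \eqref{eq:path}. Appendix \ref{app:general} proves Theorem \ref{thm:general}, and Appendix \ref{app:gauss} proves Theorem \ref{thm:gauss}. Appendix \ref{app:support} contains the remaining proofs.

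The statements are invariant under $(X,\theta_0,\Xi_z)\mapsto(cX,\theta_0/c,c^2\Xi_z)$, so we may normalize $\kappa$. If $\bar\sigma=0$, then $Y=0$ and $\hth=\bth=\theta_*=0$, and both theorems are trivial. We therefore assume $\bar\sigma>0$. For a matrix or vector $H$ with $p$ rows, put
\[
 s_H=\bar\sigma\,|\Sigma^{1/2}(\Sigma+\kappa)^{-1}H| .
\]
Thus $\cV=s_H^2/\nu$ for $H=\Xi_z^{1/2}$.

\section{Analysis of the Interpolation Path}\label{app:path}

In this appendix Assumption \ref{as:mom} holds and $n\kappa=1$. Applied to $BB^\top$, the assumption gives $\|B^\top W\|_8\lesssim|B|$ for every matrix $B$.

\subsection{Exact Identities}
Let the columns of $O$ be an orthonormal basis of $\{X_i:i>\ell\}^\perp$, and put
\[
 G_\ell(\mu)=O\big(O^\top(I+\mu\Sigma)O\big)^{-1}O^\top,\qquad M_\ell(\mu)=\Sigma^{1/2}G_\ell(\mu)\Sigma^{1/2}.
\]
We use these objects only when the $X_i$, $i>\ell$, are linearly independent. The matrix $G(I+\mu\Sigma)$ is idempotent of rank $p-n+\ell$, and $G(I+\mu\Sigma)G=G$. Hence
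\begin{equation}\label{eq:trace}
 \mu\|M\|_\op\le1,\qquad \tr M=|\Sigma^{1/2}G|^2+\mu|M|^2,\qquad \tr G+\mu\tr M=p-n+\ell .
\end{equation}

A \emph{probe} assigns to the state $(G,\vartheta)$ a matrix $A$, a function $\phi$ of a fresh sample $(W,\varepsilon)$, and an \emph{energy} $S$. There are two kinds.
\begin{itemize}
\item A deterministic matrix $H\neq0$ gives $A=\Sigma^{1/2}GH$, $\phi=A^\top W$ and $S=|A|^2$.
\item The residual probe has $A=b:=\Sigma^{1/2}(\theta_*-\vartheta)$, $\phi=e:=\varepsilon+\ip bW$ and $S=S^e:=\tau^2+|b|^2$.
\end{itemize}
In both cases
\[
 \E[W\phi^\top]=A,\qquad |A|^2\le S=\E|\phi|^2,\qquad\|\phi\|_4\lesssim\sqrt S .
\]

Add the fresh sample as a constraint, keeping $\mu$ fixed. Let $v=MW$ and $D=W^\top MW$. Linear independence persists if and only if $D>0$. In that case the new quantities, marked by $\circ$, are
\begin{equation}\label{eq:add}
 G^\circ=G-\frac{GXX^\top G}D,\quad \vartheta^\circ=\vartheta+\frac{GXe}D,\quad M^\circ=M-\frac{vv^\top}D,\quad A^\circ=A-\frac{v\phi^\top}D .
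\end{equation}
Indeed, in the inner product given by $I+\mu\Sigma$, the vector $GX$ spans the orthogonal complement of $X^\perp$ in the range of $O$.

Next lower $\mu$ to $\mu'=\mu-d$, keeping the constraints fixed. The resolvent identity and the first-order condition for \eqref{eq:path} give
\begin{equation}\label{eq:lower}
\begin{gathered}
 G(\mu')=G(\mu)+d\,G(\mu')\Sigma G(\mu),\qquad \vartheta(\mu')=\vartheta(\mu)-d\,G(\mu')\Sigma^{1/2}b(\mu),\\
 A(\mu')=(I+d\,M(\mu'))A(\mu),\qquad I+d\,M(\mu')=(I-d\,M(\mu))^{-1}.
\end{gathered}
\end{equation}

\subsection{One Step}
A subscript $\ell$ without an argument refers to the state with $\mu=\ell$. This state is measurable for the $\sigma$-field $\cF_\ell$ generated by the samples $i>\ell$, and $\E_\ell$ denotes expectation given $\cF_\ell$. Step $\ell$ applies \eqref{eq:add} with sample $\ell$, and then \eqref{eq:lower} with $d=1$. In the next lemma we drop the subscript, mark the state $\ell-1$ by a prime, and condition on $\cF_\ell$. Put
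\[
 t=\tr M,\quad\rho=|M|^2,\quad m=\|M\|_\op,\quad\psi=\sqrt\rho+|t-1|,\quad\cE=\{|D-t|\le1/4\}.
\]

\begin{lemma}\label{lem:step}
Suppose $|t-1|\le1/4$ and $\rho\le1/4$. Then $\Pr(\cE^c)\lesssim\rho^2$, and the following hold.
\begin{enumerate}
\item[(i)] For every probe, $T=\one_\cE(S'-(1+\rho)S)$ satisfies $|\E T|\lesssim m\psi S$ and $\|T\|_2\lesssim mS$.
\item[(ii)] For a matrix probe $H$, $T=\one_\cE\tr(H^\top(G-G')H)$ satisfies $|\E T|\lesssim\psi S$ and $\|T\|_2\lesssim S$.
\item[(iii)] For a matrix probe $H$, $\ \one_\cE H^\top(\vartheta'-\vartheta)=\zeta+\pi+\tilde\pi$, where $\zeta=A^\top(We-b)$ is centered and
\[
 \|\zeta\|_{8/3}\lesssim\sqrt{SS^e},\quad\|\pi\|_2\lesssim\sqrt{\psi SS^e},\quad\|\pi\|_1\lesssim\psi\sqrt{SS^e},
\]
\[
 |\E\pi|\lesssim\psi\|A\|_\op\sqrt{S^e},\qquad\|\tilde\pi\|_2\lesssim m\sqrt{SS^e}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on $\Pr(\cE^c)$ is Markov's inequality. Note that $m\le\sqrt\rho\le1/2$ and $\rho\le mt\lesssim m$. On $\cE$ we have $1/2\le D\le3/2$, $|v|^2\le mD$ and $\|M'\|_\op\le2m$. For $j=0,1,2$ put $\gamma_j=\one_\cE D^{-j}-1$. Then $|\gamma_j|\lesssim\min\{1,|D-t|+|t-1|\}$, so
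\begin{equation}\label{eq:gamma}
 \|\gamma_j\|_4\lesssim\psi,\qquad\|\gamma_j\|_8\lesssim\sqrt\psi .
\end{equation}

Take two probes and $k\in\{1,2\}$. By \eqref{eq:add}, on $\cE$ the nuclear norm of
\begin{equation}\label{eq:bilinear}
 (A_1^\circ)^\top(I+M')^kA_2^\circ-A_1^\top A_2
\end{equation}
is at most a constant times
\[
 |A_1^\top v||\phi_2|+|A_2^\top v||\phi_1|+m(\sqrt{S_1}+|\phi_1|)(\sqrt{S_2}+|\phi_2|).
\]
Since $\|A^\top v\|_4\lesssim|MA|\le m\sqrt S$, this bound has $L^2$ norm $O(m\sqrt{S_1S_2})$.

(i) The $L^2$ estimate follows from \eqref{eq:bilinear} with $k=2$. For the mean, use $(I+M')^2=I+2M^\circ+O(m^2)$ and \eqref{eq:add}. On $\cE$,
\[
 S'-S=2\tr(A^\top MA)-\frac{2\ip{A^\top v}\phi}D+\frac{|v|^2|\phi|^2}{D^2}+r,
\]
where
\[
 |r|\lesssim|A^\top v|^2+m|v||\phi|(\sqrt S+|\phi|)+m^2(S+|\phi|^2).
\]
As $\|v\|_8\lesssim\sqrt\rho$, we get $\E[\one_\cE|r|]\lesssim m\psi S$. The other three terms, and $\rho S$, are $O(mS)$ in $L^{4/3}$. By \eqref{eq:gamma}, replacing each factor $\one_\cE D^{-j}$ by $1$ changes their means by $O(m\psi S)$. Finally,
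\[
 \E\ip{A^\top v}\phi=\tr(A^\top MA),\qquad
 \big|\E[|v|^2|\phi|^2]-\rho S\big|\le\|W^\top M^2W-\rho\|_2\|\phi\|_4^2\lesssim m\sqrt\rho\,S .
\]

(ii) On $\cE$ we have $H^\top(G-G')H=\phi\phi^\top/D-(A^\circ)^\top(I+M')A^\circ$. By \eqref{eq:bilinear}, $T$ differs from $(|\phi|^2-S)+\gamma_1|\phi|^2-\gamma_0S$ by $O(mS)$ in $L^2$. Now use \eqref{eq:gamma} and $m\le\psi$.

(iii) On $\cE$ we have $H^\top(\vartheta'-\vartheta)=\phi e/D-(A^\circ)^\top(I+M')b^\circ$. Put $\pi=A^\top(\gamma_1We-\gamma_0b)$. Then \eqref{eq:bilinear} bounds $\tilde\pi$. The norms of $\zeta$ and $\pi$ are bounded by H\"older's inequality, with $A^\top W\in L^8$, $e\in L^4$ and \eqref{eq:gamma}. For $\E\pi$, use Bessel's inequality $|\E[W\gamma_1e]|\le\|\gamma_1e\|_2$.
\end{proof}

\subsection{The Whole Path}
Fix $\eta\in(0,1/10]$ and a list of at most six probes. The list always contains the residual probe, the probe $\Sigma^{1/2}$, whose energy is $\rho_\ell$, and the probe $I$, whose energy we call $F_\ell$. The initial values are
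\[
 t_n=1,\qquad F_n=\nu/n,\qquad\rho_n=(1-\nu/n)/n,\qquad S_n^e=\bar\sigma^2 .
\]
Let $\Gamma_\ell=\prod_{j>\ell}(1+\rho_j)$. Let $\Omega_\ell\in\cF_\ell$ be the event that $\cE_j$ holds for all $j>\ell$ and that, for all $j\ge\ell$ and all listed probes,
\[
 |t_j-1|\le\eta,\qquad|S_j/(\Gamma_jS_n)-1|\le\eta .
\]
The event $\Omega_n$ is certain. On $\Omega_\ell$, the identity $t_\ell=F_\ell+\ell\rho_\ell$ from \eqref{eq:trace} determines $\Gamma_\ell$, because $F_n+\ell\rho_n=1/(nh_\ell)$. Thus, on $\Omega_\ell$,
\begin{equation}\label{eq:energy}
 S_\ell=(1+O(\eta))\,nh_\ell S_n,\qquad\text{and}\qquad\sqrt{S_\ell S_\ell^e}=(1+O(\eta))\,h_\ell s_H\ \text{ for a matrix probe }H.
\end{equation}
Both factors lie in $[1/2,2]$. In particular, on $\Omega_\ell$,
\[
 \nu h_\ell/2\le F_\ell\le2\nu h_\ell,\qquad\rho_\ell\le2h_\ell,\qquad m_\ell\le\bar m_\ell:=\min\{1/\ell,\sqrt{2h_\ell}\}.
\]

\begin{lemma}\label{lem:path}
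Let $0\le\ell_0\le n$ and $N=\ell_0+\nu\ge16$. Put $U_\ell=(\ell+\nu)(t_\ell-1)$. For $\ell\ge\ell_0$ and every listed matrix probe $H$,
\begin{gather*}
 \Pr(\Omega_{\ell_0}^c)\lesssim\eta^{-2}N^{-1/2},\qquad\|\one_{\Omega_\ell}U_\ell\|_2\lesssim\nu\sqrt{h_\ell},\qquad\|\one_{\Omega_\ell}\psi_\ell\|_2\lesssim\sqrt{h_\ell},\\
 \|\one_{\Omega_{\ell_0}}H^\top(\vartheta_{\ell_0}-\bth)\|_2\lesssim s_H/\sqrt N .
\end{gather*}
\end{lemma}

\begin{proof}
Lemma \ref{lem:step} applies on $\Omega_j$ for $j>\ell_0$. By \eqref{eq:h}, for fixed $q>0$,
\begin{equation}\label{eq:sums}
 \sum_{j>\ell}h_j^{1+q}\lesssim h_\ell^q,\qquad\sum_{j>\ell_0}\bar m_j^2\lesssim N^{-1/2},\qquad\sum_{j>\ell_0}\bar m_jh_j^q\lesssim N^{-q}\log N .
\end{equation}
Let $I_j$ be the indicator of $\Omega_j\cap\cE_j$. We split each sum below into its conditional means and a martingale, and apply Doob's $L^2$ inequality to the martingale.

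\emph{The trace.} By \eqref{eq:trace}, $U_\ell=p-n-\tr G_\ell+\nu(\tr M_\ell-1)$. Let
\[
 \tilde U_\ell=\sum_{j>\ell}I_j(U_{j-1}-U_j),\qquad x_\ell=\big\|\max_{i\ge\ell}|\tilde U_i|\big\|_2 .
\]
On $\Omega_j$ we have $U_j=\tilde U_j$, $\psi_j\lesssim\sqrt{h_j}+h_j|U_j|$ and $F_j+\nu\rho_j\lesssim\nu h_j$. Lemma \ref{lem:step}(ii), for $H=I$ and $H=\Sigma^{1/2}$, gives
\[
 x_\ell\lesssim\nu\Big(\sum_{j>\ell}h_j^2\Big)^{1/2}+\sum_{j>\ell}\nu h_j\big(\sqrt{h_j}+h_jx_j\big)\lesssim\nu\sqrt{h_\ell}+\sum_{j>\ell}\nu h_j^2x_j .
\]
Here $\sum_{j\ge1}\nu h_j^2\le4$, and $h_j$ decreases in $j$. The discrete Gronwall inequality yields $x_\ell\lesssim\nu\sqrt{h_\ell}$. This proves the second and third claims.

\emph{The energies.} For each probe let $\tilde S_\ell=\sum_{j>\ell}I_j(S_{j-1}/\Gamma_{j-1}-S_j/\Gamma_j)/S_n$. Since $\Gamma_{j-1}=(1+\rho_j)\Gamma_j$, Lemma \ref{lem:step}(i) gives
\[
 \big\|\max_{\ell\ge\ell_0}|\tilde S_\ell|\big\|_2\lesssim\Big(\sum_{j>\ell_0}\bar m_j^2\Big)^{1/2}+\sum_{j>\ell_0}\bar m_j\sqrt{h_j}\lesssim N^{-1/4}.
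\]

\emph{The probability.} Suppose $\Omega_{\ell_0}$ fails, and let $\ell$ be the largest index for which $\Omega_\ell$ fails. Either $\cE_{\ell+1}$ fails, or the sums above telescope. In the latter case $|\tilde U_\ell|>\eta N$, or $|\tilde S_\ell|>\eta$ for some probe. Hence
\[
 \Pr(\Omega_{\ell_0}^c)\lesssim\sum_{j>\ell_0}h_j^2+\frac{\nu^2}{\eta^2N^3}+\frac1{\eta^2\sqrt N}\lesssim\frac1{\eta^2\sqrt N}.
\]

\emph{The estimator.} Set $\zeta_\ell,\pi_\ell,\tilde\pi_\ell$ to zero off $\Omega_\ell$. On $\Omega_{\ell_0}$,
\begin{equation}\label{eq:decomp}
 H^\top(\vartheta_{\ell_0}-\bth)=\sum_{\ell>\ell_0}(\zeta_\ell+\pi_\ell+\tilde\pi_\ell).
\end{equation}
By Lemma \ref{lem:step}(iii) and \eqref{eq:energy}, the right side has $L^2$ norm at most a constant times
\[
 s_H\Big\{\Big(\sum h_\ell^2\Big)^{1/2}+\sum h_\ell^{3/2}+\sum\bar m_\ell h_\ell\Big\}\lesssim s_H/\sqrt N .\qedhere
\]
\end{proof}

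\section{Non-Gaussian Case}\label{app:general}

We take $\ell_0=0$, so that $N=\nu$ and $\vartheta_0=\hth$ on $\Omega_0$. We may assume $\nu\ge16$.

\begin{proof}[Proof of Theorem \ref{thm:general}(i)]
Apply Lemma \ref{lem:path} with $\eta=1/10$ and $H=\Xi_z^{1/2}$, and then Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(ii)]
We first prove that, for every vector $a\ne0$ and every $\nu\ge C(L,\delta)$,
\begin{equation}\label{eq:anti}
 \Pr\big(|\ip a{\hth-\theta_0}|<c(L,\delta)\,s_a/\sqrt\nu\big)\le\delta .
\end{equation}
Use the probe $a$ with $\eta=1/10$, and scale $a$ so that $s_a=\nu$. Off $\Omega_\ell$, redefine $\zeta_\ell$ as an independent random sign, and add these signs to the filtration. For $\ell\le\nu$ we have $h_\ell s_a\asymp1$. Assumption \ref{as:nd}, \eqref{eq:energy} and Lemmas \ref{lem:step} and \ref{lem:path} then give
\[
 \E_\ell\zeta_\ell=0,\qquad\E_\ell\zeta_\ell^2\ge c,\qquad\E_\ell|\zeta_\ell|^{8/3}\le C,\qquad\E|\pi_\ell+\tilde\pi_\ell|\lesssim\nu^{-1/2}.
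\]

Fix an integer $J$ and $\epsilon\in(0,1/4]$, and suppose $\nu\ge\epsilon^{-J-1}$. Put $n_j=\lfloor\epsilon^j\nu\rfloor$, so that $n_{j+1}\le2\epsilon n_j$ for $1\le j\le J$. Define
\[
 f_\ell=\one_{\Omega_\ell}\ip a{\vartheta_\ell-\theta_0},\qquad Q_j=f_{n_j}+\sum_{n_{j+1}<\ell\le n_j}\zeta_\ell\quad(1\le j\le J).
\]
Given $\cF_{n_j}$, both the $L^2$ and the $L^{8/3}$ norm of $Q_j$ have order $|f_{n_j}|+\sqrt{n_j}$, by orthogonality and Burkholder's inequality. By the Paley--Zygmund inequality, $|Q_j|\ge c\sqrt{n_j}$ with conditional probability at least $c$. As $Q_j$ is $\cF_{n_{j+1}}$-measurable, this happens for some $j\le J$ with probability at least $1-(1-c)^J$.

On $\Omega_0$,
\[
 f_0-Q_j=\sum_{\ell\le n_{j+1}}\zeta_\ell+\sum_{\ell\le n_j}(\pi_\ell+\tilde\pi_\ell).
\]
The right side has $L^1$ norm $O(\sqrt{n_{j+1}}+n_j/\sqrt\nu)=O(\sqrt{\epsilon n_j})$. Therefore $|f_0|\ge\frac c2\sqrt{n_J}$ outside an event of probability at most
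\[
 (1-c)^J+CJ\sqrt\epsilon+C\nu^{-1/2}.
\]
Choosing $J$, then $\epsilon$, then the lower bound on $\nu$ proves \eqref{eq:anti}.

By Lemma \ref{lem:directions}(ii) below, \eqref{eq:anti} bounds $\cV$ by a multiple of $\|\hth-\theta_0\|_{\Xi_z}^2$ with probability at least $1-2\delta$. Combine this with part (i) and
\begin{equation}\label{eq:triangle}
 \big|\|\hth-\theta_0\|_{\Xi_z}-\sqrt\cB\big|\le\|\hth-\bth\|_{\Xi_z},
\end{equation}
and rename $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(iii)]
It suffices to argue along subsequences. If $\cV=o(\cR)$, use (i) and \eqref{eq:triangle}. Otherwise we may assume $\cV\gtrsim\cR$, so that $\|K\|_\op=o(\tr K)$. For $a=\Xi_z(\bth-\theta_0)$ we have $s_a^2/\nu\le\bar\sigma^2\|K\|_\op\cB/\nu=o(\cR^2)$. By Lemma \ref{lem:path}, the cross term $\ip a{\hth-\bth}$ is $o_P(\cR)$. It remains to prove $|H^\top(\hth-\bth)|^2/\cV\to1$ for $H=\Xi_z^{1/2}$. Take $\eta=\nu^{-1/8}$, so that $\Pr(\Omega_0)\to1$. Below, $A_\ell$ and $S_\ell$ belong to the probe $H$.

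\emph{Step (i): The operator norm stays small.} Let $g,g'$ be independent standard Gaussian vectors, independent of the data. Conditionally on them, apply Lemma \ref{lem:path} and \eqref{eq:energy} to the probes $H(g\pm g')$. By polarization, with probability tending to one,
\[
 \max_\ell\frac{|\ip{A_\ell g}{A_\ell g'}|}{nh_\ell S_n}\le\frac{|\ip{A_ng}{A_ng'}|+C\eta(|A_ng|^2+|A_ng'|^2)}{S_n}.
\]
The right side is $o_P(1)$, because $A_n^\top A_n$ is a multiple of $K$. For any fixed matrix $A$, we have $|\ip{Ag}{Ag'}|\ge\|A\|_\op^2$ with probability at least an absolute constant. Apply this conditionally on the data, at an index that maximizes $\|A_\ell\|_\op^2/h_\ell$. It follows that $\max_\ell\|A_\ell\|_\op^2/S_\ell=o_P(1)$.

So there is a deterministic $\eta'\to0$ with the following property. If we add to $\Omega_\ell$ the conditions $\|A_j\|_\op^2\le\eta'S_j$ for $j\ge\ell$, then still $\Pr(\Omega_0)\to1$. We use these smaller events from now on.

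\emph{Step (ii): The remainders.} By Lemmas \ref{lem:step}(iii) and \ref{lem:path} and \eqref{eq:sums},
\[
 \Big\|\sum_\ell(\pi_\ell+\tilde\pi_\ell)\Big\|_2\lesssim s_H\Big\{\Big(\sum h_\ell^{5/2}\Big)^{1/2}+\sqrt{\eta'}\sum h_\ell^{3/2}+\sum\bar m_\ell h_\ell\Big\}=o(\sqrt\cV).
\]

\emph{Step (iii): The martingale.} Write $|\sum_\ell\zeta_\ell|^2=\sum_\ell|\zeta_\ell|^2+2\sum_\ell\ip{\zeta_\ell}{\sum_{j>\ell}\zeta_j}$. For every vector $y$ we have $\E_\ell\ip{\zeta_\ell}y^2\lesssim\eta'h_\ell^2s_H^2|y|^2$. So the second sum is a martingale with second moment $O(\eta'\cV^2)$. On $\Omega_\ell$ we have $|A_\ell A_\ell^\top|\le\sqrt{\eta'}S_\ell$, and Assumption \ref{as:mom} gives, uniformly in $\ell$,
\[
 \E_\ell|\zeta_\ell|^2=\E_\ell\big[|A_\ell^\top W|^2e^2\big]-|A_\ell^\top b_\ell|^2=(1+O(\sqrt{\eta'}))S_\ell S_\ell^e=(1+o(1))h_\ell^2s_H^2 .
\]
By \eqref{eq:h} and $h_{\ell-1}/h_\ell=1+O(1/\nu)$, these terms sum to $(1+o(1))\cV$ on $\Omega_0$. Finally, Burkholder's inequality gives
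\[
 \E\Big|\sum_\ell\big(|\zeta_\ell|^2-\E_\ell|\zeta_\ell|^2\big)\Big|^{4/3}\lesssim\sum_\ell(h_\ell s_H)^{8/3}\lesssim\nu^{-1/3}\cV^{4/3}.
\]
The claim now follows from \eqref{eq:decomp}.
\end{proof}

\section{Gaussian Case}\label{app:gauss}

Now $W$ is standard Gaussian and $\varepsilon$ is an independent Gaussian variable. Assumptions \ref{as:mom} and \ref{as:nd} hold with an absolute $L$. We use the Carbery--Wright inequality \cite{CW}: a nonzero polynomial $f$ of degree at most $d$ in a standard Gaussian vector satisfies
\[
 \Pr(|f|\le x\|f\|_2)\le Cd\,x^{1/d}\qquad(x>0).
\]
Together with Markov's inequality, it gives
\begin{equation}\label{eq:CW}
 |f|\asymp_P\|f\|_2\quad\text{uniformly over polynomials of bounded degree.}
\end{equation}
All estimates in this appendix are uniform in the vector $a\neq0$.

\subsection{Bounded $\nu$}
\begin{lemma}\label{lem:middle}
If $\nu$ stays in a compact subset of $(0,\infty)$, then
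\[
 |\ip a{\hth-\bth}|\lesssim_Ps_a\lesssim_P|\ip a{\hth-\theta_0}| .
\]
\end{lemma}

\begin{proof}
Normalize $n\kappa=1$ and fix $\delta>0$. Choose a large integer $\ell_1\ge\sup\nu$ and put $\ell_0=\min\{n,\ell_1\}$. By Lemma \ref{lem:path} with the probe $a$ and $\eta=1/10$, with probability at least $1-\delta$ the event $\Omega_{\ell_0}$ holds and
\[
 |U_{\ell_0}|\le\min\{\nu,1\}/8,\qquad|\ip a{\vartheta_{\ell_0}-\bth}|\le s_a .
\]
If $\ell_0=n$, this is trivially true. We condition on such a state. From now on constants may depend on $\ell_1$ and $\inf\nu$, but not on the state. Write $S^a$ for the energy of the probe $a$. By \eqref{eq:energy}, $\sqrt{S^aS^e}\asymp s_a$ at this state.

Put $\mu=\ell_0$. We add the samples $\ell_0,\dots,2$ at this fixed $\mu$, then lower $\mu$ to $0$, and finally add sample $1$.

\emph{Step (i): The matrix $M_1(0)$.} Let $1>q_1\ge q_2\ge\cdots$ be the eigenvalues of $\mu M_{\ell_0}(\mu)$. By \eqref{eq:trace},
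\[
 \Big|\sum_jq_j-\ell_0\Big|\le\frac{\min\{\nu,1\}}8,\qquad\sum_jq_j(1-q_j)=\ell_0F_{\ell_0}\ge\frac\nu4 .
\]
So the sums $\sum_{j\le\ell_0}(1-q_j)$ and $\sum_{j>\ell_0}q_j$ differ by at most $\nu/8$ and add up to at least $\nu/4$. Each is therefore at least $\nu/16$. In particular $1-q_j\ge\nu/(16\ell_0)$ for $j\ge\ell_0$. By \eqref{eq:lower}, the eigenvalues of $M_{\ell_0}(0)$ are $c_j=q_j/(\mu(1-q_j))$. Thus $\sum_{j\ge\ell_0}c_j\lesssim1$ and $\sum_{j>\ell_0}c_j\gtrsim1$. We claim that
\begin{equation}\label{eq:M1}
 \tr M_1(0)-\|M_1(0)\|_\op\gtrsim1,\qquad\tr M_1(0)\lesssim_P1 .
\end{equation}
The first bound follows from interlacing, since $M_{\ell_0}(0)-M_1(0)$ has rank at most $\ell_0-1$.

For the second we argue as in randomized low-rank approximation \cite{HMT}. Let $\bW$ have rows $W_2^\top,\dots,W_{\ell_0}^\top$. Since $G_1(0)$ is an orthogonal projection,
\[
 y^\top M_1(0)y=\min_z\|y-\bW^\top z\|_{M_{\ell_0}(0)}^2 .
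\]
In the eigenbasis of $M_{\ell_0}(0)$, write $\bW=(\bW_1,\bW_2)$ with $\bW_1$ square, and choose $z$ to cancel the first $\ell_0-1$ coordinates of $y$. Summing over the basis vectors $y$ gives
\[
 \tr M_1(0)\le\sum_{j\ge\ell_0}c_j+\|\bW_1^{-1}\|_\op^2\,\big|\bW_2\,\mathrm{diag}(\sqrt{c_j})_{j\ge\ell_0}\big|^2\lesssim_P1,
\]
because $\bW_1$ is a Gaussian matrix of bounded size.

\emph{Step (ii): The samples $\ell_0,\dots,2$.} By \eqref{eq:add}, each constraint lowers $\mu\tr M$ by $\mu|v|^2/D\le1$. Just before sample $\ell\ge2$ is added, we therefore have $3/2\le\mu\tr M\le\ell_0+1$. So $D\asymp_P1$ and $|v|\lesssim_P1$. It follows that $S^\circ\lesssim_PS$ for the probe $a$ and the residual probe, and that $\ip a\vartheta$ changes by $O_P(\sqrt{S^aS^e})$.

For both probes, Cauchy--Schwarz gives
\[
 \sqrt{SS^\circ}\ge|SD-\ip Av\phi|/D .
\]
The numerator is the modulus of a quadratic polynomial with mean $S\tr M-A^\top MA\ge S/(2\mu)$. By \eqref{eq:CW}, $S\lesssim_PS^\circ$.

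Next lower $\mu$ to $0$. By \eqref{eq:lower} and \eqref{eq:M1}, each energy is multiplied by a factor between $1$ and $O_P(1)$, and $\ip a\vartheta$ changes by $O_P(\sqrt{S^aS^e})$. The number of operations is bounded. So at the state $(\ell,\mu)=(1,0)$ we still have $\sqrt{S^aS^e}\asymp_Ps_a$ and $|\ip a{\vartheta-\bth}|\lesssim_Ps_a$.

\emph{Step (iii): The last sample.} Condition on that state. Let $A$ belong to the probe $a$, and put $y=\ip a{\vartheta-\theta_0}$. Then
\[
 \ip a{\hth-\theta_0}=y+\frac{\ip AWe}D=\frac fD,\qquad f=yD+\ip AWe ,
\]
and $D\asymp_P1$ by \eqref{eq:M1}. This gives the upper bound.

Let $B$ be the symmetric matrix of $f$ as a quadratic form in the standard Gaussian vector $(W,\varepsilon/\tau)$, omitting the last coordinate if $\tau=0$. Then $\|f\|_2^2=(\tr B)^2+2|B|^2$. For $o=A/|A|$,
\[
 \tr B-o^\top Bo=y(\tr M-o^\top Mo).
\]
So $\|f\|_2\gtrsim|y|$ by \eqref{eq:M1}. Also $\|f\|_2\ge\sqrt{S^aS^e}-\sqrt3\,|y|\tr M$. Together these give $\|f\|_2\gtrsim\sqrt{S^aS^e}/(1+\tr M)$. By \eqref{eq:CW}, $s_a\lesssim_P|f|/D$. Since $\delta$ was arbitrary, the lemma follows.
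\end{proof}

\subsection{The Gap Regime}\label{app:gap}
Let $\nu<1/2$. Normalize $\kappa=1$ and take $\Sigma$ diagonal. With $q_j=\lambda_j/(1+\lambda_j)$,
\[
 \big|n-\#\{j:\lambda_j>1\}\big|\le\sum_j\min\{q_j,1-q_j\}\le2\nu<1,
\]
and the same holds with $\lambda_j\ge1$. Hence $\lambda_n>1>\lambda_{n+1}$. Let the subscripts $+$ and $-$ denote the first $n$ and the remaining coordinates. Since $\sum_{j\le n}(1-q_j)=\sum_{j>n}q_j$, we get
\begin{equation}\label{eq:gaptrace}
 \tr\Sigma_+^{-1}\asymp\tr\Sigma_-\asymp\nu .
\end{equation}

We treat the noise as one more coordinate in the second block, and pad $\Sigma_-$ and $a_-$ with a zero. Define
\[
 \alpha_+=\Sigma_+^{-1/2}a_+,\quad\alpha_-=\Sigma_-^{1/2}a_-,\quad\beta_+=\Sigma_+^{-1/2}\theta_+,\quad\beta_-=\big((\sqrt{\lambda_j}\,\theta_{*,j})_{j>n},\tau\big),
\]
and let $\alpha=(\alpha_+,\alpha_-)$ and $\beta=(\beta_+,\beta_-)$. Then $|\alpha||\beta|\asymp s_a$. Put
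\[
 \Phi=\alpha_+\beta_-^\top+\beta_+\alpha_-^\top,\qquad V_{\rm gap}(a)=|\Phi|^2+\nu^2s_a^2 .
\]
Expanding $|\Phi|^2$ shows that the sum of $V_{\rm gap}$ over the columns of $\Xi_z^{1/2}$ is $\cR_{\rm gap}-\|\theta_+-\theta_0\|_{\Xi_z}^2$. Moreover,
\begin{equation}\label{eq:overlap}
 \nu^2s_a^2\le V_{\rm gap}(a)\lesssim s_a^2,\qquad|\ip a{\bth-\theta_+}|\le\sum_j|a_j\theta_{*,j}|\min\{\lambda_j,\lambda_j^{-1}\}\lesssim s_a .
\end{equation}

\begin{lemma}\label{lem:gap}
If $\nu\to0$, then $\ip a{\hth-\theta_+}^2\lesssim_PV_{\rm gap}(a)\lesssim_P\ip a{\hth-\theta_0}^2$.
\end{lemma}

\begin{proof}
By homogeneity take $|\alpha|=|\beta|=1$, so that $\sqrt{V_{\rm gap}(a)}\asymp|\Phi|+\nu$. Let $(\bW_+,\bW_-)$ be the $n\times(p+1)$ standard Gaussian matrix formed by the whitened covariates and the normalized noise. Put $T=\bW_+^{-1}\bW_-$. Below, $g$ and $g'$ denote independent standard Gaussian vectors.

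\emph{Step (i): Expansion.} The kernel of $(\bW_+,g)$ is a uniformly distributed line. So $\bW_+^{-1}g$ has the law of $g'$ divided by an independent standard normal variable. Using \eqref{eq:CW} and conditioning on $\bW_+$, we obtain, for deterministic matrices $H$ and $H'$,
\begin{equation}\label{eq:cauchy}
 |H^\top\bW_+^{-1}|\asymp_P|H|,\qquad|H^\top TH'|\lesssim_P|H||H'| .
\end{equation}
Let $B=\Sigma_+^{-1/2}T\Sigma_-^{1/2}$ and $r=\Sigma_+^{-1/2}T\beta_-$. The interpolation constraints read $(I,B)\theta=\theta_++r$. Hence
\[
 \ip a\hth=(a_++Ba_-)^\top\big\{I-B(I+B^\top B)^{-1}B^\top\big\}(\theta_++r).
\]
By \eqref{eq:gaptrace} and \eqref{eq:cauchy}, $|B|\lesssim_P\nu$, and the four vectors $Ba_-$, $B^\top a_+$, $B^\top\theta_+$, $r$ are $O_P(\sqrt\nu)$. Therefore
\begin{equation}\label{eq:expand}
\begin{gathered}
 \ip a{\hth-\theta_+}=\tr(\Phi^\top T)+\Psi(T)+O_P(\nu^2),\\
 \Psi(T)=\alpha_-^\top T^\top\Sigma_+^{-1}T\beta_--\alpha_+^\top T\Sigma_-T^\top\beta_+=O_P(\nu).
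\end{gathered}
\end{equation}
Given $\bW_+$, the term $\tr(\Phi^\top T)$ is centered Gaussian with standard deviation $|\Phi^\top\bW_+^{-1}|\asymp_P|\Phi|$. This proves the upper bound. It also proves the lower bound when $|\Phi|/\nu\to\infty$, whatever the deterministic shift $\ip a{\theta_+-\theta_0}$ is. Passing to subsequences, we are left with the case $|\Phi|=O(\nu)$.

\emph{Step (ii): The quadratic term does not cancel.} We claim that $\|\Psi(gg'^\top)\|_2\gtrsim\nu$. Put $x_\pm=|\alpha_\pm||\beta_\pm|$, and assume that both converge. The two terms of
\[
 \Psi(gg'^\top)=(g^\top\Sigma_+^{-1}g)\ip{\alpha_-}{g'}\ip{\beta_-}{g'}-(g'^\top\Sigma_-g')\ip{\alpha_+}g\ip{\beta_+}g
\]
have $L^2$ norms of order $\nu x_-$ and $\nu x_+$. Also
\[
 1-(x_++x_-)^2=(|\alpha_+||\beta_-|-|\beta_+||\alpha_-|)^2\le|\Phi|^2\to0 .
\]
So the claim holds if one of $x_\pm$ tends to zero. Otherwise use
\[
 2\ip{\alpha_+}{\beta_+}\ip{\alpha_-}{\beta_-}\le|\Phi|^2-2x_+x_- .
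\]
The two inner products then have opposite signs and stay away from zero. Hence the mean $\tr(\Sigma_+^{-1})\ip{\alpha_-}{\beta_-}-\tr(\Sigma_-)\ip{\alpha_+}{\beta_+}$ of $\Psi(gg'^\top)$ has order $\nu$, and the claim holds again.

\emph{Step (iii): The last row.} Let $\bW_\pm^0$ consist of the first $n-1$ rows of $\bW_\pm$, and let $w_\pm^\top$ be the last row. Let $o$ be a unit vector in the kernel of $\bW_+^0$, with a random sign. Multiplying by $\bW_+$ verifies that
\[
 T=T_0+\frac{ow^\top}z,\qquad\text{where}\quad T_0=(\bW_+^0)^+\bW_-^0,\quad w=w_--T_0^\top w_+,\quad z=\ip o{w_+}.
\]
Since $T_0^\top o=0$, the variable $z$ is standard normal and independent of $(T_0,o,w)$. Given the latter, \eqref{eq:expand} takes the form
\[
 \ip a{\hth-\theta_0}=z^{-2}\{y_2z^2+y_1z+\Psi(ow^\top)\}+O_P(\nu^2),
\]
where $y_1$ and $y_2$ do not depend on $z$. The $L^2$ norm of a quadratic polynomial in $z$ dominates each of its coefficients up to a constant. By \eqref{eq:CW}, it therefore suffices to show $\nu\lesssim_P|\Psi(ow^\top)|$.

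Given $(\bW_+,o)$, the vector $w$ is centered Gaussian with covariance $\varsigma^2I$, where $\varsigma^2=1+|((\bW_+^0)^+)^\top w_+|^2$. By the standard law of inverse Wishart quadratic forms, $\varsigma^2-1$ is distributed as $\chi_{n-1}^2/\chi_2^2$. So $n\lesssim_P\varsigma^2$. As $o$ is uniform on the sphere, we can write $ow^\top=(\varsigma/|g|)\,gg'^\top$, with $1\lesssim_P\varsigma/|g|$. Step (ii) and \eqref{eq:CW} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Suppose the theorem fails for some $\delta$. Then there is a sequence of models whose $i$-th member violates it with $C_\delta=i$. Pass to a subsequence along which $\nu$ converges in $[0,\infty]$ and stays on one side of $1/2$. It suffices to show $\|\hth-\theta_0\|_{\Xi_z}^2\asymp_P\cR^*$ along this subsequence. If $\nu\to\infty$, this is Theorem \ref{thm:general}(ii).

Otherwise let $(\theta^c,V(a))$ be $(\bth,s_a^2/\nu)$ if $\nu\ge1/2$, and $(\theta_+,V_{\rm gap}(a))$ if $\nu<1/2$. Lemmas \ref{lem:middle} and \ref{lem:gap} and \eqref{eq:overlap} give, uniformly in $a$,
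\[
 \ip a{\hth-\theta^c}^2\lesssim_PV(a)\lesssim_P\ip a{\hth-\theta_0}^2 .
\]
By Lemma \ref{lem:directions},
\[
 \|\hth-\theta^c\|_{\Xi_z}^2\lesssim_P\cR^*-\|\theta^c-\theta_0\|_{\Xi_z}^2\lesssim_P\|\hth-\theta_0\|_{\Xi_z}^2 .
\]
The triangle inequality completes the proof.
\end{proof}

\section{Supportive Results}\label{app:support}

\begin{lemma}\label{lem:directions}
Let $\Delta$ be a random vector and $V$ a nonnegative quadratic form. Let $V(H)$ be the sum of $V$ over the columns of a matrix $H$.
\begin{enumerate}
\item[(i)] If $\Pr(\ip a\Delta^2>xV(a))\le\delta$ for all $a$, then $\Pr(|H^\top\Delta|^2>xV(H)/\delta)\le7\delta$.
\item[(ii)] If $\Pr(\ip a\Delta^2<V(a)/x)\le\delta$ for all $a$, then $\Pr(|H^\top\Delta|^2<V(H)/(2x))\le2\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $g$ be an independent standard Gaussian vector. Since $\E V(Hg)=V(H)$, we have $\Pr(\ip{Hg}\Delta^2>xV(H)/\delta)\le2\delta$. Given $\Delta$, the inequality $\ip{Hg}\Delta^2\ge|H^\top\Delta|^2$ has probability greater than $0.3$.

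(ii) The columns $a$ with $\ip a\Delta^2<V(a)/x$ have expected total weight $\sum V(a)$ at most $\delta V(H)$. By Markov's inequality, this weight exceeds $V(H)/2$ with probability at most $2\delta$.
\end{proof}

\begin{lemma}\label{lem:nd}
Let Assumption \ref{as:mom} hold. Suppose that $\Pr(|\ip\alpha W|\le x)\asymp x$ for all unit vectors $\alpha$ and all $x\in(0,1]$, as is the case for Gaussian and log-concave $W$. Then Assumption \ref{as:nd} holds after enlarging $L$.
\end{lemma}
\begin{proof}
Normalize $|\alpha|=\E e^2=1$, so that $\E e^4\le C$. By the Paley--Zygmund inequality, $\Pr(|e|\ge1/2)\ge c$. The upper small-ball bound then gives $\Pr(|\ip\alpha We|\ge c_1)\ge c/2$ for some $c_1>0$. On the other hand,
\[
 \Pr(|\ip\alpha We|\le\sqrt x)\ge\Pr(|\ip\alpha W|\le x)-\Pr(|e|>x^{-1/2})\ge cx-Cx^2 .
\]
For a small constant $x$ with $\sqrt x\le c_1/2$, these two events bound the variance from below.
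\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:general}]
Sufficiency follows from Theorem \ref{thm:general}(i). Under Assumption \ref{as:nd}, necessity follows from (ii). Suppose instead that $\E Y^2=o(\nu)$. We have $\bar\sigma^2\le\E Y^2$, and $\|K\|_\op\le1$ because $\Xi_z\preceq\Sigma$. So (iii) applies along any subsequence on which $\cR$ is bounded below.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:TI}]
Put $k=\rank(\Sigma_u)$, $R=R(\Xi_z)$ and $x=\tr(\Xi_z)/\kappa$. For an increasing $f:[0,\infty)\to[0,1]$, interlacing gives
\[
 \tr f(\Xi_z)\le\tr f(\Sigma)\le k+\tr f(\Xi_z).
\]
Take $f(\lambda)=\lambda/(\lambda+\kappa)$. The right inequality gives $n\le k+x$. The left one and Cauchy--Schwarz give $1/n\le1/R+1/x$. Hence $n/2\le x\le4n/3$. With $f^2$ in place of $f$ we obtain
\[
 \tr K\le n-\nu\le k+x^2/R\le17n/18 .
\]
Thus $\cV\lesssim\bar\sigma^2(k/n+n/R)$. The minimizing property of $\bth$ gives $\bar\sigma^2\le\sigma^2+\kappa|\theta_0|^2$. Since $\kappa^2\Sigma(\Sigma+\kappa)^{-2}\preceq(\kappa/4)I$, we also have
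\[
 \big|\sqrt\cB-\|(\Sigma+\kappa)^{-1}\omega\|_{\Xi_z}\big|\le\sqrt\kappa\,|\theta_0|/2 .
\]
These bounds prove the equivalence in (ii).

The vector $\omega=\E[u\xi]$ lies in the range of $\Sigma_u$. If $\Sigma_u\Xi_z=0$, then so does $(\Sigma+\kappa)^{-1}\omega$, and its $\Xi_z$-norm vanishes. In that case also $\tr K=\tr f^2(\Xi_z)\le x^2/R$. This proves (i).

Finally, $(\Sigma+\kappa)^{-1}\omega$ minimizes $y\mapsto\|y-\Sigma_u^+\omega\|_{\Sigma_u}^2+\|y\|_{\Xi_z}^2+\kappa|y|^2$. Comparing with $y=\Sigma_u^+\omega$ gives \eqref{eq:endo}.
\end{proof}

\end{document}
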